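# Von Neumann entropy penalization without logarithmic losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Koltchinskii's entropy-penalized least squares estimator of an $m\times m$ density matrix, with observables sampled from an orthonormal basis. We prove oracle inequalities with leading constant 1 and main term $\sigma^2\,\mathrm{rank}(S)\,m/n$, with no logarithmic factor. For Pauli measurements we also determine the optimal remainder term and the optimal number of measurements. At polynomially small noise levels this number is of order $rm\log m$. It lies below the threshold for the restricted isometry property, which we show to be of order $rm\log^2m$. We deduce the minimax rates, up to constants, in all Schatten norms, Bures distance and relative entropy.

## 1. Introduction

### 1.1 The model

Let $m\ge2$ and let $\mathcal S$ be the set of $m\times m$ density matrices (states). For Hermitian matrices put $\langle A,B\rangle=\operatorname{tr}AB$. We write $\|\cdot\|_p$ for the Schatten norms and $\|\cdot\|$ for the operator norm.

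Let $E_1,\dots,E_{m^2}$ be an orthonormal basis of Hermitian matrices, and let $U=\max_i\|E_i\|\in[m^{-1/2},1]$. The Pauli basis has $U=m^{-1/2}$, and the matrix completion basis has $U=1$. We observe
$$Y_j=\langle\rho,X_j\rangle+\xi_j,\qquad j=1,\dots,n.$$
Here $\rho\in\mathcal S$ is unknown, the $X_j$ have the uniform distribution $\Pi$ on the basis, $\xi_j\sim N(0,\sigma^2)$ with $\sigma\ge 0$, and all these variables are independent. Thus $\|A\|_{L_2(\Pi)}=\|A\|_2/m$. The estimator of [1] is
$$\hat\rho^{\varepsilon}\in\operatorname*{argmin}_{S\in\mathcal S}\Big[\frac1n\sum_{j=1}^n(Y_j-\langle S,X_j\rangle)^2+\varepsilon\operatorname{tr}(S\log S)\Big].$$

We write $K(\rho\|S)=\operatorname{tr}\rho(\log\rho-\log S)$ for the relative entropy and $H$ for the Bures distance. The letters $C,c$ denote positive absolute constants. Put
$$\eta_0=\sigma m^{3/2}/\sqrt n,\qquad t_m=t+\log(2m).$$

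### 1.2 Previous results

For the Pauli basis, the oracle inequalities we compare have the form
$$\|\hat\rho-\rho\|_{L_2(\Pi)}^2\le\inf_{S\in\mathcal S}\Big[a\,\|S-\rho\|_{L_2(\Pi)}^2+C\,v\,\frac{\operatorname{rank}(S)\,m}{n}\Big].\tag{1}$$
The first three rows below hold with probability at least $1-e^{-t}$. The last holds in expectation.

| Result | $a$ | $v$ |
|---|---|---|
| Koltchinskii [1, Theorem 3] | 2 | $(\sigma^2\vee m^{-1})\,t_m\log^2(mn)$ |
| Xia [4, Theorem 4.1] (Dantzig-type estimator, binomial noise of variance at most $\sigma^2$) | 2 | $\sigma^2t_m+(t+\log^3m\log^3n)^2/(mn)$ |
| **Theorem 2(b)** | **1** | $\sigma^2(1+tm^{-1/3})+(t+\log^2m)^2/(mn)$ |
| **Theorem 2(a)** | **1** | $\sigma^2+\log^2(e+n)/(mn)$ |

Koltchinskii and Xia [2] proved minimax lower bounds over states of rank at most $r$. In the worst case, any estimator has, with probability bounded below, Schatten $p$-error at least
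$$c_p\min\{r^{1/p}\eta_0,\ \eta_0^{1-1/p},\ 1\}.\tag{2}$$
For $H^2$ and $K$ their lower bound is $c\min\{r\eta_0,1\}$; we use it for $r\ge2$. They also refined the oracle inequalities of [1], obtaining $a=1$ for bounded responses. The upper bounds in [2,3,4] match (2) only up to logarithmic factors. Such factors have been removed in other models, namely Gaussian designs [10] and entrywise matrix completion [11].

Without noise, $O(rm\log m)$ random Pauli coefficients determine a fixed state of rank $r$ (Gross [5]). Near-optimal error bounds at small noise rest on restricted isometry estimates. Liu [6] proved these for $n\gtrsim rm\log^6m$, which is still the bound quoted in the 2026 survey [7]. For sparse vectors, Burstein, Iosevich and Krause [8] recently obtained the sharp restricted isometry bound, matching the lower bound of [9].

### 1.3 New results

For $\eta>0$, define
$$r_\eta(\rho)=\sum_{i=1}^m\min\Big\{1,\frac{\lambda_i(\rho)}\eta\Big\},\qquad \Lambda=\log\Big(e+\frac m\eta\Big),\qquad\varepsilon_\eta=\frac{\eta}{m^2\Lambda}.$$
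The effective rank $r_\eta(\rho)$ is at most $\min\{\operatorname{rank}\rho,\,1/\eta\}$. The parameter $\varepsilon_\eta$ does not depend on $\rho$.

**Theorem 1.** *There are absolute constants $C_0,C\ge 1$ such that the following holds for all $\rho\in\mathcal S$ and $\eta>0$, with $r=r_\eta(\rho)$.*

*(a) If $\eta\ge\eta_0$, $n\ge C_0U^2m^2r\Lambda$ and $\varepsilon=\varepsilon_\eta$, then*
$$\mathbb E\|\hat\rho^\varepsilon-\rho\|_2^2\le Cr\eta^2.$$

*(b) Let $t\ge1$, $\eta^2\ge\eta_0^2(1+tm^{-1/3})$ and $n\ge C_0U^2m^2r(\log^2(2m)+t)$. With probability at least $1-e^{-t}$, for all $\varepsilon\in[0,\varepsilon_\eta]$ and all minimizers,*
$$\|\hat\rho^\varepsilon-\rho\|_2^2\le Cr\eta^2.$$

This gives oracle inequalities with no restriction on $\rho$, $n$ or the oracle.

**Theorem 2.** *Let $v>0$ and $\eta=\sqrt{vm^3/n}$.*

*(a) Suppose that*
$$v\ge\sigma^2\vee\frac{C_0^2U^4m\log^2(e+n)}{n}.$$
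*Then $\hat\rho^{\varepsilon_\eta}$ satisfies (1) in expectation, with $a=1$.*

*(b) Suppose that $t\ge1$ and*
$$v\ge\sigma^2(1+tm^{-1/3})\vee\frac{C_0^2U^4m(\log^2(2m)+t)^2}{n}.$$
*Then, with probability at least $1-e^{-t}$, every $\hat\rho^\varepsilon$ with $0\le\varepsilon\le\varepsilon_\eta$ satisfies (1) with $a=1$.*

Taking $v$ to be a large multiple of the value in the first row of the table recovers the oracle inequality of [1, Theorem 3], for the $\varepsilon$ used there and under its assumption $t_m\le n$.

The next theorem shows that the remaining logarithms are necessary.

**Theorem 3.** *Consider the Pauli basis. Let $m=2^q$ and $r=2^{q-d}$, where $1\le d\le q$.*

*(a) For every $\sigma\ge0$ and every estimator,*
$$\sup_{\operatorname{rank}\rho= r}\mathbb E\|\hat\rho-\rho\|_2^2\ge\frac{e^{-2n/(rm)}}{2r}.$$
*If $n\le rmd/2$, the supremum is at least $1/(4r)$.*

*(b) If $n\le c\,rmqd$, then with probability at least $1/2$ there are two orthogonal rank-$r$ projections $P_1,P_2$ with $P_1P_2=0$ such that*
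$$\langle P_1/r,X_j\rangle=\langle P_2/r,X_j\rangle=\langle I/m,X_j\rangle\quad\text{for all }j\le n.$$

Section 4 derives the following consequences for the Pauli basis. Here $\delta>0$ is fixed, $m$ is large, and constants may depend on $\delta$.

1. For $r\le m^{1-\delta}$ and small $r\eta_0$, risk $O(r\eta_0^2)$ on rank-$r$ states requires $n\gtrsim rm\log(m/\eta_0)$. So the sample size in Theorem 1(a) is optimal among all estimators.
2. For $m\log m\le n\le m^{2-\delta}$, the remainder in Theorem 2(a) is optimal. The minimax value of $\mathbb E\|\hat\rho-\rho\|_2^2$ over all of $\mathcal S$ has order $\min\{1,\eta_0+m\log m/n\}$.
3. For $m\log^2m\le n\le m^{2-\delta}$ and $\sigma=0$, an unpenalized least squares solution can have squared error of order $m\log^2m/n$. So the $\log^2m$ in part (b) of both theorems is necessary, and the entropy penalty gains a factor $\log m$ over the worst unpenalized solution.

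Put $\|D\|_n^2=\frac{m^2}n\sum_{j=1}^n\langle D,X_j\rangle^2$.

**Theorem 4.** *Let $0<\theta\le1/2$ and $t\ge1$. With probability at least $1-e^{-t}/2$, every Hermitian $D$ satisfies*
$$\big|\|D\|_n^2-\|D\|_2^2\big|\le\theta\|D\|_2^2+\frac{CU^2m^2}n\Big(\frac{\log^2(2m)}{\theta^3}+\frac t\theta\Big)\|D\|_1^2.$$

Since $\|D\|_1^2\le \operatorname{rank}(D)\|D\|_2^2$, it follows that $O(rm\log^2m)$ Pauli measurements give the rank-$r$ restricted isometry property at fixed distortion. By Theorem 3(b), this order is optimal for $2\le r\le m^{1-\delta}$.

**Theorem 5.** *Let $\eta=\eta_0>0$, let $1\le r\le\min\{m,1/\eta\}$ be an integer, and let $n\ge CU^2m^2r\Lambda$. Over states of rank at most $r$, the minimax expected loss has order*

- *$r^{1/p}\eta$ for $\|\hat\rho-\rho\|_p$, for each $1\le p\le\infty$;*
- *$r\eta$ for $H^2(\hat\rho,\rho)$, if $r\ge2$;*
- *$r\eta\log(em/r)$ for $K(\rho\|\hat\rho)$, if $r\ge2$.*

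*The estimator $\hat\rho^{\varepsilon_\eta}$ attains these rates for $p\le2$ and for $H^2$.*

In particular, the relative entropy lower bound of [2] is not tight when $r=o(m)$.

**Scope.** We treat uniform sampling from an orthonormal basis with Gaussian noise; [1] also covers other designs and noise laws. The bound at the optimal sample size is a bound in expectation. We do not claim optimal sample sizes for $r=m^{1-o(1)}$.

**Method.** Theorem 1(a) applies where restricted isometry fails, so we use leave-one-out stability in the spirit of [17]. The main new observation concerns the curvature of the penalty. The estimator has mass $O(r\eta)$ outside the leading eigenspace of $\rho$. On that block, the rescaled penalty, whose weight is of order $\eta/\Lambda$, has trace-norm curvature at least $c/(r\Lambda)$. This holds however small the noise is. A dual certificate for the omitted observable controls the other directions.

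## 2. Preliminaries

Rescale the data by
$$A_j=\frac m{\sqrt n}X_j,\qquad\nu_j=\frac m{\sqrt n}\xi_j,\qquad y_j=\langle\rho,A_j\rangle+\nu_j,\qquad\kappa=\frac{U^2m^2}n.$$
Then $\nu_j\sim N(0,\eta_0^2/m)$, $\|A_j\|^2\le\kappa$ and $m\le n\kappa\le m^2$. Orthonormality and the identity $\sum_iE_i^2=mI$ give
$$\mathbb E[\langle D,A_j\rangle A_j]=D/n,\qquad\mathbb EA_j^2=(m/n)I.\tag{3}$$

Add an independent observation with index $0$. The letter $J$ denotes either $\{1,\dots,n\}$ or $\{0,\dots,n\}$. Put
$$\|D\|_J^2=\sum_{j\in J}\langle D,A_j\rangle^2\ge\|D\|_n^2,\qquad W_J=\sum_{j\in J}\nu_jA_j.$$

We use two inequalities from [18].

- **Matrix Freedman.** Suppose a Hermitian $m\times m$ martingale $M$, started at $0$, has increments of norm at most $b$ and predictable quadratic variation of norm at most $V$. Then $\mathbb P(\|M_n\|\ge x)\le2m\exp(-x^2/(2V+2bx/3))$.
- **Matrix Chernoff.** Suppose independent positive operators on a $k$-dimensional space have norms at most $\beta$ and expectations summing to the identity. Then their sum is $\succeq\frac12I$, except with probability at most $ke^{-1/(8\beta)}$.

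### 2.1 The noise matrix

The next lemma is a universality estimate of the kind proved in [12,13]. We give a direct proof by Lindeberg replacement.

**Lemma 6.** *Let $\sigma>0$, $1\le t\le1/\kappa$ and $u=m^{1/6}\sqrt t$. Then*
$$\mathbb E\exp(u\|W_J\|/\eta_0)\le e^{C(u+t)}.\tag{4}$$
*Consequently $\mathbb E\|W_J\|^2\le C\eta_0^2$, and $\|W_J\|\le C\eta_0(1+\sqrt t\,m^{-1/6})$ with probability at least $1-e^{-t}/2$.*

The consequences are trivially true when $\sigma=0$.

*Proof.* Let $M,Z$ be Hermitian. By the Dyson expansion, the term of degree $k$ in $Z$ of $\operatorname{tr}e^{M+Z}$ is $1/k!$ times an average of
$$f(s)=\operatorname{tr}(e^{s_1M}Z\cdots e^{s_kM}Z)$$
over the simplex $s_i\ge0$, $\sum s_i=1$.

By the three-lines theorem, $\sup_{y\in\mathbb R^k}|f(s+iy)|$ is log-convex in $s$, so it is largest at a vertex. At a vertex, and for $k\ge2$, Cauchy–Schwarz bounds it by $\|Z\|^{k-2}\|e^{M/2}Z\|_2^2$, because the factors $e^{iy_lM}$ are unitary. Hence the terms of degree at least 3 have total absolute value at most
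$$\|Z\|e^{\|Z\|}\operatorname{tr}(e^MZ^2).\tag{5}$$

Write $uW_J/\eta_0=\sum_{j\in J}Z_j$, where $Z_j=ug_jA_j/\sqrt m$ and the $g_j$ are standard normal. Let $Z_j'=u\Gamma_j/\sqrt n$, where the $\Gamma_j$ are independent copies of the GUE matrix $\Gamma=m^{-1/2}\sum_ig_i'E_i$. By (3), $Z_j$ and $Z_j'$ are centred and have the same covariance. The standard bound $\mathbb E\|\Gamma\|\le C$ and Gaussian concentration give $\mathbb Ee^{s\|\Gamma\|}\le e^{Cs+s^2/(2m)}$ for $s\ge0$.

Put $\alpha=u\sqrt{\kappa/m}$. Then $u/\sqrt n\le\alpha\le m^{-1/3}$. For both $Z=Z_j$ and $Z=Z_j'$,
$$\mathbb E\big[\|Z\|e^{\|Z\|}Z^2\big]\preceq\frac{C\alpha u^2}nI\preceq\frac{Ct}nI.$$
By (5) and then Jensen's inequality, for fixed $M$,
$$\mathbb E\operatorname{tr}e^{M+Z_j}\le\mathbb E\operatorname{tr}e^{M+Z_j'}+\frac{Ct}n\operatorname{tr}e^M\le\Big(1+\frac{Ct}n\Big)\mathbb E\operatorname{tr}e^{M+Z_j'}.$$
Replacing the summands one at a time gives
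$$\mathbb E\operatorname{tr}e^{uW_J/\eta_0}\le m\exp(Ct+Cu+u^2/m).$$
The same bound holds for $-W_J$. Since $\log(2m)\le Cu$ and $u^2/m\le t$, we obtain (4). The consequences follow from Markov's inequality, with $t=1$ for the second moment. ∎

### 2.2 Proof of Theorem 4

This is a matrix version of the entropic descent of [8], in which one entropy budget pays for approximations at all scales. The update rule is the matrix exponentiated gradient of [14].

We may assume $\theta\le1/12$ and prove the bound with $28\theta$ as the coefficient of $\|D\|_2^2$; rescaling $\theta$ then gives the theorem. Normalize $\|D\|_1=1$, and let $D_\pm$ be the positive and negative parts of $D$. Put
$$R=D_+\oplus D_-,\qquad G_i=(E_i\oplus-E_i)/U,\qquad f(i)=\langle R,G_i\rangle=\langle D,E_i\rangle/U.$$
Then $R$ is a state of dimension $2m$, and $\|G_i\|\le1$.

**Approximations.** Start from $M=I/(2m)$ and run through the levels $l=0,1,\dots$, with $v_l=\theta2^{-l}$. At level $l$, as long as some index $i$ and sign $s$ satisfy $s\langle R-M,G_i\rangle>v_l$, replace $M$ by
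$$M'=\frac{\exp(\log M+sv_lG_i)}{\operatorname{tr}\exp(\log M+sv_lG_i)}.$$
The Golden–Thompson inequality and Hoeffding's lemma give
$$K(R\|M')-K(R\|M)\le-sv_l\langle R,G_i\rangle+\log\operatorname{tr}(Me^{sv_lG_i})\le-sv_l\langle R-M,G_i\rangle+\frac{v_l^2}2\le-\frac{v_l^2}2.$$
Initially $K(R\|M)\le\log(2m)$. The numbers $N_l$ of updates at each level therefore satisfy
$$\sum_lN_l4^{-l}\le2\theta^{-2}\log(2m).\tag{6}$$

Let $f_l(i)=\langle M,G_i\rangle$ at the end of level $l$, so that $|f_l-f|\le\theta2^{-l}$ everywhere. Define
$$h_l=f_l^2\,\mathbf 1\big\{|f_l|>2^{-l},\text{ and }|f_k|\le2^{-k}\text{ for all }k<l\big\}.$$
Then $h_0=0$. On the support of $h_l$ we have $|f_l|\le3\cdot2^{-l}$ and $|f_l-f|\le2\theta|f|$. An index $i$ lies in exactly one support if $f(i)\ne0$, and in none otherwise. Thus
$$0\le h_l\le9\cdot4^{-l},\qquad\Big|\sum_lh_l-f^2\Big|\le6\theta f^2.\tag{7}$$

**Counting.** Record each update by the letter $(i,s)$, and the end of each level by a separator. The record through level $l$ is a word of length $\ell_l=\sum_{k\le l}(N_k+1)$ over $2m^2+1$ letters. It determines $l$ and $h_l$ without reference to $D$.

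Let $\Pi_n$ be the empirical distribution of the sampled indices. For each word arising from some $D$, apply Bernstein's inequality with exponent $x=t+1+\ell_l\log(8m^2+4)$. Except with probability $2e^{-x}$,
$$|(\Pi_n-\Pi)h_l|\le\theta\,\Pi h_l+\frac{9\cdot4^{-l}x}{\theta n}.$$
Over all words, the failure probabilities sum to at most $2e^{-t-1}\sum_{\ell\ge1}4^{-\ell}\le e^{-t}/2$.

By (6),
$$\sum_l4^{-l}\ell_l=\frac43\sum_k4^{-k}(N_k+1)\le C\theta^{-2}\log(2m).$$
Sum the Bernstein bounds over $l$, use (7), and absorb the resulting term $6\theta|(\Pi_n-\Pi)f^2|$. This gives, for all $D$ simultaneously,
$$|(\Pi_n-\Pi)f^2|\le28\theta\,\Pi f^2+\frac Cn\Big(\frac{\log^2(2m)}{\theta^3}+\frac t\theta\Big).$$
Multiply by $U^2m^2$. ∎

### 2.3 A dual certificate

Fix a real number $r\in[1,m]$ and a subspace $L\subset\mathbb C^m$ with $\dim L\le r$. Write
$$D_\perp=P_{L^\perp}DP_{L^\perp},\qquad\mathcal PD=D-D_\perp.$$
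Let $T$ be the range of the orthogonal projection $\mathcal P$. Then $\dim T\le2rm$, matrices in $T$ have rank at most $2r$, and $\|\mathcal PB\|_2^2\le2r\|B\|^2$.

**Lemma 7.** *Suppose $N:=1/(r\kappa)\ge C\log(2m)$. Fix a Hermitian $B$ with $\|B\|\le1$. With probability at least $1-e^{-cN}$, every Hermitian $D$ satisfies*
$$|\langle\mathcal PB,D\rangle|\le C\sqrt r\,\|D\|_n+\tfrac12\|D_\perp\|_1,\tag{8}$$
*and hence*
$$|\langle B,D\rangle|\le C\sqrt r\,\|D\|_n+\tfrac32\|D_\perp\|_1.\tag{9}$$

*Proof.* We run Gross's golfing scheme [5] one observation at a time, as a damped randomized Kaczmarz iteration [15].

We may assume $Z_0:=\mathcal PB\neq0$. Put $\beta=2r\kappa=2/N$, so that $\|\mathcal PA_j\|_2^2\le\beta$, and put $a=8\sqrt{2r}$. With $z_j=\|Z_j\|_2$, define
$$\gamma_j=\frac1{\beta+z_{j-1}/a},\qquad w_j=\gamma_j\langle Z_{j-1},A_j\rangle,\qquad Z_j=Z_{j-1}-w_j\mathcal PA_j.$$
All $Z_j$ lie in $T$, and they are nonzero because $\gamma_j\beta<1$.

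The variables $\zeta_j=\langle Z_{j-1},A_j\rangle^2/z_{j-1}^2$ lie in $[0,\beta]$ and have conditional mean $1/n$. Their conditional moment generating functions satisfy $\mathbb E_{j-1}e^{s\zeta_j/\beta}\le\exp((e^s-1)/(n\beta))$. By Chernoff's argument, except with probability $2e^{-cN}$,
$$\tfrac12\le\sum_{j=1}^n\zeta_j\le2.\tag{10}$$

*The residual.* Since $\gamma_j\beta<1$, we have $z_j^2\le z_{j-1}^2(1-\gamma_j\zeta_j)$. Hence $z_j-z_{j-1}\le-z_{j-1}\gamma_j\zeta_j/2$. The function $\phi(z)=\beta\log z+z/a$ is increasing and concave, and $z_{j-1}\phi'(z_{j-1})=1/\gamma_j$. Therefore
$$\phi(z_j)\le\phi(z_{j-1})-\zeta_j/2.$$
As $z_0/a\le1/8$, (10) gives $\beta\log(z_n/z_0)\le-1/8$. Thus $z_n\le\sqrt{2r}\,e^{-N/16}$.

*The coefficients.* We have $|w_j|\le a\sqrt{\zeta_j}$. So (10) gives $|w|^2\le2a^2$, where $|\cdot|$ is the Euclidean norm.

*The block on $L^\perp$.* By (3), the conditional mean of $w_jA_j$ is $\gamma_jZ_{j-1}/n\in T$. So the partial sums of $\sum_jw_j(A_j)_\perp$ form a martingale. Its increments have norm at most $a\sqrt{\beta\kappa}=8\beta$. Its predictable quadratic variation has norm at most $a^2\kappa=64\beta$. By the matrix Freedman inequality, $\|\sum_jw_j(A_j)_\perp\|\le1/4$, except with probability $2me^{-cN}$.

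*Removing the residual.* By the matrix Chernoff inequality, $\sum_{j=1}^n\mathcal PA_j\otimes\mathcal PA_j\succeq\frac12I_T$, except with probability $m^2e^{-cN}$. On this event, $Z_n=\sum_jw_j'\mathcal PA_j$ for some $w'$ with $|w'|\le\sqrt2z_n$. Since $N\ge C\log(2m)$,
$$\Big\|\sum_jw_j'A_j\Big\|\le\sqrt{n\kappa}\,|w'|\le m|w'|\le\tfrac14.$$

The matrix $Y=\sum_j(w_j+w_j')A_j$ now satisfies $\mathcal PY=\mathcal PB$, $\|Y_\perp\|\le1/2$, and $|\langle Y,D\rangle|\le C\sqrt r\|D\|_n$ for all $D$. Since $\mathcal PB=Y-Y_\perp$, this proves (8). The prefactors in the failure probability are absorbed by decreasing $c$. ∎

## 3. Proofs of Theorems 1 and 2

Let $r=r_\eta(\rho)$. If $\eta>1$, then $r\eta^2=\eta>1$, and Theorem 1 is trivial. So assume $\eta\le1$. Then
$$1\le r\le m,\qquad\Lambda\ge\tfrac12\log(2m),\qquad e^{-\Lambda}\le\eta/m.$$
The constants $C$ below do not depend on $C_0$, which is chosen last.

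### 3.1 Deterministic inequalities

Let $L$ be spanned by the eigenvectors of $\rho$ with eigenvalues at least $\eta$. Then $\dim L\le r$ and $\operatorname{tr}\rho_\perp\le r\eta$. For any $S\in\mathcal S$, the difference $\Delta=S-\rho$ is traceless, so
$$\|\Delta_\perp\|_1\le\operatorname{tr}\Delta_\perp+2\operatorname{tr}\rho_\perp\le|\langle P_L,\Delta\rangle|+2r\eta.\tag{11}$$
Adding $\|\mathcal P\Delta\|_1\le\sqrt{2r}\|\Delta\|_2$ gives
$$\|\Delta\|_1\le3\sqrt r\,\|\Delta\|_2+2r\eta.\tag{12}$$

Put $\Phi(S)=\operatorname{tr}S\log S$ and $\tau=m^2\varepsilon/2\le\eta/(2\Lambda)$. Let $\rho_J$ minimize
$$\tfrac12\sum_{j\in J}(y_j-\langle S,A_j\rangle)^2+\tau\Phi(S)\tag{13}$$
over $\mathcal S$, and put $\Delta_J=\rho_J-\rho$. For $J=\{1,\dots,n\}$, this minimizer is $\hat\rho^\varepsilon$.

Let $M=\rho+(\eta/m)I$. Then $\Phi(\rho)\le\langle\rho,\log M\rangle$. Nonnegativity of relative entropy gives
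$$\Phi(S)\ge\langle S,\log M\rangle-\log\operatorname{tr}M\ge\langle S,\log M\rangle-\eta.$$
Hence $\Phi(\rho)-\Phi(\rho_J)\le\eta-\langle\Delta_J,\log(I+m\rho/\eta)\rangle$. Comparing the values of (13) at $\rho_J$ and at $\rho$ yields
$$\|\Delta_J\|_J^2\le2\langle W_J,\Delta_J\rangle+\eta\langle B_0,\Delta_J\rangle+\eta^2.\tag{14}$$
Here $B_0=-(2\tau/\eta)\log(I+m\rho/\eta)$ is deterministic, and $\|B_0\|\le1$.

### 3.2 Proof of Theorem 1(b)

Take $J=\{1,\dots,n\}$ and drop the subscript. On the event of Theorem 4 with $\theta=1/2$, (14) gives
$$\tfrac12\|\Delta\|_2^2\le C\kappa(\log^2(2m)+t)\|\Delta\|_1^2+(2\|W\|+\eta)\|\Delta\|_1+\eta^2.$$
For large $C_0$, the coefficient of $\|\Delta\|_1^2$ is at most $1/(72r)$. Substituting (12),
$$\tfrac14\|\Delta\|_2^2\le(2\|W\|+\eta)\big(3\sqrt r\|\Delta\|_2+2r\eta\big)+2r\eta^2.$$
Therefore, for all $\varepsilon\le\varepsilon_\eta$ and all minimizers,
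$$\|\Delta\|_2^2\le Cr(\eta+\|W\|)^2.\tag{15}$$
Lemma 6 gives $\|W\|\le C\eta$ with probability at least $1-e^{-t}/2$. ∎

### 3.3 Proof of Theorem 1(a)

Now $\tau=\eta/(2\Lambda)$ and $C_0\kappa r\Lambda\le1$. Put $t=2\Lambda$, so that $e^{-t}\le\eta^2/m^2$.

Suppose first that $\Lambda\ge\log^2(2m)$. For large $C_0$, (15) then holds except with probability $e^{-t}$. The result follows from $\mathbb E\|W\|^2\le C\eta^2$ and $\|\Delta\|_2^2\le2$.

From now on assume $\Lambda<\log^2(2m)$. In particular $t\le Cm^{1/3}$.

**Step 1: a good event.** We split the noise as in [16]. For each choice of $J$, write $(\nu_j)_{j\in J}=\nu'+\nu''$, where $\nu'$ is the orthogonal projection onto
$$\{(\langle D,A_j\rangle)_{j\in J}:D\in T\}.$$
Put $W_J''=\sum_{j\in J}\nu_j''A_j$. This matrix is orthogonal to $T$. So, for every Hermitian $D$,
$$|\langle W_J,D\rangle|\le|\nu'|\,\|D\|_J+\|W_J''\|\,\|D_\perp\|_1.\tag{16}$$

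Given the design, $\nu'$ is a Gaussian vector in dimension at most $2rm$. Except with probability $e^{-t}$,
$$|\nu'|\le\eta m^{-1/2}\big(\sqrt{2rm}+\sqrt{2t}\big)\le C\sqrt r\,\eta.$$
Given the design, $\nu'$ and $\nu''$ are also independent. Thus $W_J''$ is the conditional expectation of $W_J$ given the design and $\nu''$. By Jensen's inequality, (4) holds for $W_J''$. Hence $\|W_J''\|\le C\eta$, except with probability $e^{-t}$.

Let $\mathcal G$ be the event that these two bounds hold for both choices of $J$, and that (8) holds for each of
$$B=P_L,\qquad B=B_0,\qquad B=A_0/\sqrt\kappa.$$
For the last choice we apply Lemma 7 conditionally on $A_0$, which is independent of $A_1,\dots,A_n$. Since $N\ge C_0\Lambda$,
$$\mathbb P(\mathcal G^c)\le7e^{-t}\le7\eta^2/m^2.\tag{17}$$

**Step 2: in-sample error.** On $\mathcal G$, (11) and (8) with $B=P_L$ give
$$\|(\Delta_J)_\perp\|_1\le C\sqrt r\,\|\Delta_J\|_J+4r\eta.\tag{18}$$
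Insert (16), (9) for $B_0$, and (18) into (14). This gives $\|\Delta_J\|_J^2\le C\sqrt r\,\eta\|\Delta_J\|_J+Cr\eta^2$. Solving, and using (16) and (18) again, we find that on $\mathcal G$
$$\|\Delta_J\|_J^2\le Cr\eta^2,\qquad|\langle W_J,\Delta_J\rangle|\le Cr\eta^2,\qquad\operatorname{tr}(\rho_J)_\perp\le Cr\eta.\tag{19}$$
Off $\mathcal G$, use $\|\Delta_J\|_J^2\le4(n+1)\kappa\le8m^2$ and $|\langle W_J,\Delta_J\rangle|\le2\|W_J\|$. By (17), Cauchy–Schwarz and Lemma 6,
$$\mathbb E\|\Delta_J\|_J^2+\mathbb E|\langle W_J,\Delta_J\rangle|\le Cr\eta^2.\tag{20}$$

**Step 3: stability.** Write $\hat\rho=\rho_{\{1,\dots,n\}}$, $\tilde\rho=\rho_{\{0,\dots,n\}}$ and $D=\tilde\rho-\hat\rho$. Put
$$b=\langle\tilde\rho-\rho,A_0\rangle,\qquad d=\langle D,A_0\rangle,\qquad\mathcal K=K(\tilde\rho\|\hat\rho)+K(\hat\rho\|\tilde\rho).$$

Both minimizers are unique, by strict convexity. They are positive definite, because $x\log x$ has slope $-\infty$ at $0$. So the gradient of (13) at each minimizer is a multiple of $I$. Subtract the two gradients and pair with the traceless matrix $D$:
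$$\|D\|_n^2+\tau\mathcal K=(\nu_0-b)\,d.\tag{21}$$
In particular, the right side is always nonnegative.

Choose an orthonormal basis of $L^\perp$ that diagonalizes $D_\perp$, and complete it with a basis of $L$. Let $p_i$ and $q_i$ be the diagonal entries of $\tilde\rho$ and $\hat\rho$ in this basis. Relative entropy decreases under measurement, so
$$\mathcal K\ge\sum_i(p_i-q_i)\log\frac{p_i}{q_i}\ge\sum_i\frac{(p_i-q_i)^2}{p_i+q_i}.$$
Cauchy–Schwarz over the basis vectors of $L^\perp$ gives
$$\|D_\perp\|_1^2\le(\operatorname{tr}\tilde\rho_\perp+\operatorname{tr}\hat\rho_\perp)\,\mathcal K.$$
On $\mathcal G$, (19) and $\eta=2\Lambda\tau$ bound this by $Cr\Lambda\tau\mathcal K$. Now apply (9) with $B=A_0/\sqrt\kappa$. On $\mathcal G$, for large $C_0$,
$$d^2\le C\kappa\big(r\|D\|_n^2+\|D_\perp\|_1^2\big)\le C\kappa r\Lambda\big(\|D\|_n^2+\tau\mathcal K\big)\le(\nu_0-b)\,d.$$

Off $\mathcal G$ we have $d^2\le4\kappa$. Using the nonnegativity in (21),
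$$\mathbb Ed^2\le\mathbb E[(\nu_0-b)d]+4\kappa\,\mathbb P(\mathcal G^c).$$
The variable $b-d=\langle\hat\rho-\rho,A_0\rangle$ is independent of $\nu_0$, so $\mathbb E\nu_0d=\mathbb E\nu_0b$. Also $-bd\le(b^2+d^2)/2$. Hence
$$\mathbb Ed^2\le2\,\mathbb E\nu_0b+\mathbb Eb^2+8\kappa\,\mathbb P(\mathcal G^c).\tag{22}$$

**Step 4: exchangeability.** By (3) and (22),
$$\mathbb E\|\hat\rho-\rho\|_2^2=n\,\mathbb E(b-d)^2\le4n\,\mathbb Eb^2+4n\,\mathbb E\nu_0b+16m^2\,\mathbb P(\mathcal G^c).$$
The estimator $\tilde\rho$ is a symmetric function of its $n+1$ observations. So, for $J=\{0,\dots,n\}$,
$$(n+1)\,\mathbb Eb^2=\mathbb E\|\Delta_J\|_J^2,\qquad(n+1)\,\mathbb E\nu_0b=\mathbb E\langle W_J,\Delta_J\rangle.$$
The bounds (17) and (20) finish the proof. ∎

### 3.4 Proof of Theorem 2

In case (a), $\eta\ge C_0\kappa\log(e+n)\ge m/n$, and hence $\Lambda\le\log(e+n)$. In case (b), $\eta\ge C_0\kappa(\log^2(2m)+t)$. Since $r_\eta(\rho)\le1/\eta$, the corresponding part of Theorem 1 applies to every $\rho$.

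Let $S\in\mathcal S$ have rank $k$ and support projection $P$. Order the eigenvalues of $\rho$ decreasingly. Then
$$\sum_{i>k}\lambda_i(\rho)\le1-\langle\rho,P\rangle=\langle S-\rho,P\rangle\le\sqrt k\,\|S-\rho\|_2.$$
It follows that
$$Cr_\eta(\rho)\eta^2\le Ck\eta^2+C\eta\sqrt k\,\|S-\rho\|_2\le\|S-\rho\|_2^2+(C+C^2/4)k\eta^2.$$
Divide by $m^2$ and use $\eta^2/m^2=vm/n$. ∎

## 4. Lower bounds

### Proof of Theorem 3(a)

We use stabilizer states, as in [5]. For $x\in\mathbb F_2^d$, let $\rho_x=|x\rangle\langle x|\otimes I_r/r$. Let $\mathsf Z=\operatorname{diag}(1,-1)$. The only Pauli matrices with nonzero expectation in $\rho_x$ are
$$\mathsf Z^{z_1}\otimes\cdots\otimes\mathsf Z^{z_d}\otimes I_r,\qquad z\in\mathbb F_2^d,$$
and their expectations are $(-1)^{x\cdot z}$. The number of sampled matrices of this form has distribution $\operatorname{Bin}(n,1/(rm))$.

Suppose the sampled labels $z$ do not span $\mathbb F_2^d$. Then some $x_0\ne0$ is orthogonal to all of them. Given the design, $\rho_x$ and $\rho_{x+x_0}$ produce the same law of responses, while $\|\rho_x-\rho_{x+x_0}\|_2^2=2/r$. For uniform $x$, the conditional risk of any estimator is therefore at least $1/(2r)$.

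The labels fail to span with probability at least $(1-1/(rm))^n\ge e^{-2n/(rm)}$. If $n\le rmd/2$, Markov's inequality shows that fewer than $d$ labels are sampled with probability at least $1/2$. ∎

### Proof of Theorem 3(b)

We adapt the second-moment method of [9] to commuting families of Pauli matrices. Label the Pauli matrices in the usual way by $(x,z)\in\mathbb F_2^q\times\mathbb F_2^q$. Labels add under multiplication, up to phases. Two matrices commute exactly when $x\cdot z'=x'\cdot z$.

Fix a $d$-dimensional subspace $F\subset\mathbb F_2^q$. For each symmetric $M\in\mathbb F_2^{q\times q}$, the subspace
$$V_M=\{(x,Mx):x\in F\}$$
labels commuting matrices. They have $2^d$ joint eigenprojections, each of rank $r$ and each a linear combination of matrices labelled by $V_M$. If the sample misses $V_M\setminus\{0\}$, any two of these projections have the required property.

Extend the sample to an infinite i.i.d. sequence and take its first $n'$ terms, where $n'\sim\operatorname{Poisson}(8n)$ is independent. Chebyshev's inequality gives $\mathbb P(n'<n)\le1/6$. Each label is now missed independently with probability $e^{-\lambda}$, where $\lambda=8n/m^2$.

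Let $\Xi$ count the symmetric $M$ for which $V_M\setminus\{0\}$ is missed. Then
$$\frac{\mathbb E\Xi^2}{(\mathbb E\Xi)^2}=\mathbb E\exp\big(\lambda(2^k-1)\big),\qquad k=\dim(F\cap\ker M),$$
where $M$ is a uniform symmetric matrix.

Such an $M$ vanishes on a given $j$-dimensional subspace with probability $2^{-jq+j(j-1)/2}$. Indeed, after a congruence, this event says that its first $j$ columns vanish. The space $F$ has at most $4\cdot2^{j(d-j)}$ subspaces of dimension $j$. Hence, for $1\le j\le d$,
$$\mathbb P(k=j)\le4\cdot2^{-s_j},\qquad s_j=j(q-d)+j(j+1)/2.$$

The inequality $d\le j(d-j+1)$ gives $d2^{j-d}\le j$ and $d^22^{j-d}\le\frac94j^2$. So $qd2^{j-d}\le5s_j$. The hypothesis gives $\lambda2^d\le8cqd$, and thus $\lambda2^j\le40cs_j$. The $s_j$ are distinct positive integers, so for small $c$
$$\frac{\mathbb E\Xi^2}{(\mathbb E\Xi)^2}\le1+4\sum_{s\ge1}2^{-s}(e^{40cs}-1)\le\frac54.$$
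Therefore $\mathbb P(\Xi>0)\ge4/5$. Finally, $4/5-1/6>1/2$. ∎

### The three consequences

1. Round $r$ down to a power of two. Suppose the risk on rank-$r$ states is at most $C_1r\eta_0^2$, where $C_1\ge1$ and $r\eta_0\le1/(4C_1)$. Part (a) forces
$$\frac{2n}{rm}\ge\max\Big\{d,\ \log\frac1{r\eta_0}\Big\}.$$
For $r\le m^{1-\delta}$, the right side is at least $c\delta\log(m/\eta_0)$.

2. Choose a power of two $r\asymp_\delta n/(m\log m)$ with $n\le rmd/2$. Even when $\sigma=0$, the risk on rank-$r$ states is at least $1/(4r)\asymp_\delta m\log m/n$. Taking $S=\rho$ in (1) forces
$$v\gtrsim \frac{n}{r^2m^3}\asymp_\delta\frac{\log^2m}{mn}.$$
Together with (2) for rank $m$, the same risk bound gives the minimax lower bound over $\mathcal S$. The upper bound is Theorem 1(a) with $\eta=\eta_0\vee C_0\kappa\log(e+n)$, since $r_\eta(\rho)\eta^2\le\eta$.

3. Take $\rho=I/m$ and $\sigma=0$. Choose a power of two $r\asymp_\delta n/(m\log^2m)$ satisfying the hypothesis of part (b). With probability at least $1/2$, the state $P_1/r$ fits the data exactly and has squared error $1/r-1/m\ge1/(2r)$.

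## 5. Proof of Theorem 5

If $\operatorname{rank}\rho\le r$ and $S\in\mathcal S$, then $S-\rho$ is traceless and has at most $r$ negative eigenvalues. Thus
$$\|S-\rho\|_1\le\min\{2\sqrt r\,\|S-\rho\|_2,\ 2r\|S-\rho\|\}.\tag{23}$$
Theorem 1(a), (23), interpolation, and the inequality $H^2(S,\rho)\le\|S-\rho\|_1$ (see [2]) give the upper bounds for $p\le2$ and for $H^2$. The Schatten and Bures lower bounds are those of [2].

**Schatten norms with $p>2$.** We use two independent samples of size $n$; splitting one sample in half changes only the constants. Compute $\hat\rho=\hat\rho^{\varepsilon_\eta}$ from the first sample, and put $\Delta=\hat\rho-\rho$. From the second sample form
$$Z=\hat\rho+\sum_j(y_j'-\langle\hat\rho,A_j'\rangle)A_j'=\rho+W'-\sum_j\big(\langle\Delta,A_j'\rangle A_j'-\Delta/n\big).$$

Given $\Delta$, the last sum has independent centred terms of norm at most $2\kappa\|\Delta\|_1$. Its matrix variance is at most $\kappa\|\Delta\|_2^2$. By the matrix Freedman inequality and (23), its expected squared norm is at most
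$$C\big(\kappa\log(2m)+r\kappa^2\log^2(2m)\big)\|\Delta\|_2^2\le C\|\Delta\|_2^2/r.$$
Theorem 1(a) and Lemma 6 now give $\mathbb E\|Z-\rho\|^2\le C\eta^2$.

Let $\check\rho$ be a state nearest to $Z$ in operator norm. Then $\mathbb E\|\check\rho-\rho\|^2\le C\eta^2$. Inequality (23) and interpolation give the bound for every $p$.

**Relative entropy, upper bound.** Put
$$\alpha=\frac{r\eta}m,\qquad\bar\rho=\frac{\check\rho+\alpha I}{1+r\eta},\qquad s=\max\{\eta,\|\check\rho-\rho\|\},\qquad M=\check\rho+sI.$$
Then $\rho\preceq M$. Operator monotonicity of the logarithm gives $\operatorname{tr}\rho(\log\rho-\log M)\le0$. Also $\operatorname{tr}\rho M^{-1}\le r$, since $M^{-1/2}\rho M^{-1/2}$ is a contraction of rank at most $r$.

Considering $0\le x\le s$ and $x>s$ separately shows that
$$\log\frac{x+s}{x+\alpha}\le\frac{2s}{x+s}\log\frac{es}\alpha.$$
Apply this to $\check\rho$ by functional calculus. We obtain
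$$K(\rho\|\bar\rho)\le r\eta+2rs\log\frac{es}\alpha\le r\eta+2rs\Big(\log\frac{em}r+\frac s\eta\Big).$$
Since $\mathbb Es^2\le C\eta^2$, the expectation is at most $Cr\eta\log(em/r)$.

**Relative entropy, lower bound.** Put $k=r-1$ and $m'=m-1$. If $k>m'/16$, the lower bound of [2] suffices. Otherwise, let $Q$ be a Haar-distributed rank-$k$ projection on $\mathbb C^{m'}$, and take the prior
$$\rho=(1-c_1k\eta)\oplus c_1\eta Q,$$
where $c_1>0$ is a small constant. The data laws under two such states have Kullback–Leibler divergence $m\|\rho-\rho'\|_2^2/(2\eta^2)\le c_1^2km$. This also bounds the mutual information between $Q$ and the data.

The Bayes estimator for the loss $K(\rho\|\cdot)$ is the posterior mean. Let $\bar Q$ be the posterior mean of $Q$, so that $0\preceq\bar Q\preceq I$ and $\operatorname{tr}\bar Q=k$. Let $P$ be its spectral projection for the eigenvalues above $8k/m'$. Then $\operatorname{rank}P\le m'/8$, and the Bayes risk is
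$$-c_1\eta\,\mathbb E\operatorname{tr}(Q\log\bar Q)\ge c_1\eta\,\big(k-\mathbb E\operatorname{tr}QP\big)\log\frac{m'}{8k}.\tag{24}$$

For a fixed projection $P$ of rank at most $m'/8$, the variable $\operatorname{tr}QP$ has mean at most $k/8$. It is a $2\sqrt k$-Lipschitz function of a Haar unitary, in the Hilbert–Schmidt metric. Concentration on the unitary group [19] therefore gives
$$\log\mathbb Ee^{u(\operatorname{tr}QP-k/8)}\le Cu^2k/m\qquad(u>0).$$
For our data-dependent $P$, apply the Donsker–Varadhan inequality to the joint law of $Q$ and the data, against the product of their marginals:
$$u\,(\mathbb E\operatorname{tr}QP-k/8)\le c_1^2km+Cu^2k/m.$$
Taking $u=c_1m$ with $c_1$ small gives $\mathbb E\operatorname{tr}QP\le k/2$. Hence (24) is at least $cr\eta\log(em/r)$. ∎

## References

1. V. Koltchinskii, Von Neumann entropy penalization and low rank matrix estimation, *Ann. Statist.* 39 (2011); arXiv:1009.2439 (whose numbering we follow).
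2. V. Koltchinskii, D. Xia, Optimal estimation of low rank density matrices, *J. Mach. Learn. Res.* 16 (2015); arXiv:1507.05131.
3. D. Xia, V. Koltchinskii, Estimation of low rank density matrices: bounds in Schatten norms and other distances, arXiv:1604.04600.
4. D. Xia, Estimation of low rank density matrices by Pauli measurements, *Electron. J. Stat.* 11 (2017); arXiv:1610.04811.
5. D. Gross, Recovering low-rank matrices from few coefficients in any basis, *IEEE Trans. Inform. Theory* 57 (2011).
6. Y.-K. Liu, Universal low-rank matrix recovery from Pauli measurements, arXiv:1103.2816.
7. Z. Qin, M. B. Wakin, Z. Zhu, Statistical and algorithmic foundations of probing quantum systems with compressive measurements: a review, arXiv:2605.27191.
8. W. Burstein, A. Iosevich, B. Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568.
9. J. Błasiok, P. Lopatto, K. Luh, J. Marcinek, S. Rao, An improved lower bound for sparse reconstruction from subsampled Walsh matrices, *Discrete Analysis* (2023).
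10. E. Candès, Y. Plan, Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements, *IEEE Trans. Inform. Theory* 57 (2011).
11. D. Liu, H. Weng, Sharp bounds for multiple models in matrix completion, arXiv:2411.13199.
12. T. Brailovskaya, R. van Handel, Universality and sharp matrix concentration inequalities, *Geom. Funct. Anal.* 34 (2024).
13. C.-F. Chen, A. Dalzell, M. Berta, F. Brandão, J. Tropp, Sparse random Hamiltonians are quantumly easy, *Phys. Rev. X* 14 (2024).
14. K. Tsuda, G. Rätsch, M. Warmuth, Matrix exponentiated gradient updates for on-line learning and Bregman projection, *J. Mach. Learn. Res.* 6 (2005).
15. T. Strohmer, R. Vershynin, A randomized Kaczmarz algorithm with exponential convergence, *J. Fourier Anal. Appl.* 15 (2009).
16. A. Dalalyan, M. Hebiri, J. Lederer, On the prediction performance of the Lasso, *Bernoulli* 23 (2017).
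17. O. Bousquet, A. Elisseeff, Stability and generalization, *J. Mach. Learn. Res.* 2 (2002).
18. J. Tropp, Freedman's inequality for matrix martingales, *Electron. Commun. Probab.* 16 (2011); User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
19. E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019, Chapter 5.
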